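\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\bdim}{\operatorname{bdim}}
\newcommand{\case}[1]{\smallskip\noindent\textit{Case #1.}\quad}
\let\le\leqslant
\let\ge\geqslant
\let\preceq\preccurlyeq
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt,leftmargin=*}

\begin{document}

\title[Planar cover graph with a zero: Six orders suffice]
{Boolean dimension for a planar cover graph with a zero:\\ Six orders suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{06A07}
\keywords{Poset, planar graph, Boolean dimension, reachability}

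\begin{abstract}
Blake, Micek and Trotter proved that a poset with a planar cover graph and a unique minimal element has Boolean dimension at most $10$. We lower this bound to $6$. In fact, every such poset has six linear orders for which $x\le y$ holds in the poset exactly when it holds in at least five of them. We also construct a poset in the class that needs at least five orders with any Boolean formula, and six with any monotone formula. Thus our bound is optimal for monotone formulas, and within one of optimal in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dimension and Boolean dimension}

We work with finite posets and digraphs. The \emph{dimension} of a poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the least number of linear orders whose intersection is $P$. Replacing intersection by an arbitrary rule leads to a notion studied by Gambosi, Ne\v{s}et\v{r}il and Talamo~\cite{GNT90} and by Ne\v{s}et\v{r}il and Pudl\'ak~\cite{NP89}. A \emph{Boolean realizer} of size $d$ consists of linear orders $L_1,\dots,L_d$ on the elements of $P$ and a function $\phi\colon\{0,1\}^d\to\{0,1\}$ such that, for all $x,y\in P$,
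\[
x\le y\text{ in }P\iff \phi\bigl([x\le y\text{ in }L_1],\dots,[x\le y\text{ in }L_d]\bigr)=1.
\]
The least such $d$ is the \emph{Boolean dimension} $\bdim(P)$. The realizer is \emph{monotone} if $\phi$ is non-decreasing in each variable.

Planarity does not bound dimension. Kelly~\cite{Kel81} found posets of arbitrarily large dimension with planar diagrams. Trotter~\cite{Tro78} had earlier found such posets with a planar cover graph and a \emph{zero}, that is, a unique minimal element. Recently, Blake, Hodor, Micek, Seweryn and Trotter~\cite{BHMST25,BHMST26} showed that a poset with a planar cover graph has large dimension only if it contains a large standard example.

Standard examples have Boolean dimension at most $4$, and Ne\v{s}et\v{r}il and Pudl\'ak~\cite{NP89} asked whether planarity bounds Boolean dimension. Their question has guided much of the work on this parameter. Brightwell and Franciosa~\cite{BF96} obtained the bound $5$ for posets with a zero that have an upward drawing on the sphere without crossings. Felsner, M\'esz\'aros and Micek~\cite{FMM20} obtained a bound in terms of the treewidth of the cover graph. For all posets with a planar cover graph and a zero, Blake, Micek and Trotter~\cite{BMT} proved the bound $13$, and reduced it to $10$ in the revised version of their paper. Their realizer of size $10$ is monotone. Our subject is the following problem.

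\begin{problem}\label{prob:exact}
What is the largest Boolean dimension of a poset with a planar cover graph and a zero?
\end{problem}

Our first main result uses six orders and a threshold formula.

\begin{theorem}\label{thm:upper}
Let $P$ be a poset with a planar cover graph and a zero. There are six linear orders on its elements such that $x\le y$ in $P$ if and only if $x\le y$ in at least five of them. In particular,
\[
\bdim(P)\le 6.
\]
\end{theorem}

\subsection{Lower bounds}

Posets of Boolean dimension at most $3$ have bounded dimension~\cite{TW17}, so Trotter's construction shows that the answer to Problem~\ref{prob:exact} is at least $4$. We know of no better earlier bound. Our second main result raises it.

\begin{theorem}\label{thm:lower}
There is a poset $P$ with a planar cover graph and a zero such that
\begin{enumerate}
\item $\bdim(P)\ge5$; and
\item every monotone Boolean realizer of $P$ has size at least $6$.
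\end{enumerate}
\end{theorem}

The formula in Theorem~\ref{thm:upper} is monotone, so the monotone version of Problem~\ref{prob:exact} has the exact answer $6$. For unrestricted formulas the answer is $5$ or $6$, and we have not been able to decide which.

Section~\ref{sec:labels} records a consequence for reachability labels, and Section~\ref{sec:prelim} states the classical facts that we use. Section~\ref{sec:lenses} describes a decomposition of the cover graph. The two theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, which are independent of each other.

\section{Reachability Labels from Six Orders}\label{sec:labels}

A \emph{reachability labeling scheme} gives each vertex of a digraph a bit string, so that a fixed decoder can tell from the strings of $u$ and $v$ whether there is a directed path from $u$ to $v$. Thorup~\cite{Tho04} gave labels of $O(\log^2n)$ bits for planar digraphs on $n$ vertices. Boolean realizers yield such schemes~\cite{FMM20,BMT}, and the realizer of~\cite{BMT} gives $10\lceil\log_2n\rceil$ bits for the class below.

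\begin{corollary}
Planar digraphs on $n$ vertices in which some vertex reaches all others have reachability labels of $6\lceil\log_2n\rceil$ bits.
\end{corollary}

\begin{proof}
The strong components, ordered by reachability, form a poset with a zero whose cover graph is a minor of the underlying graph. Label each vertex with the positions of its component in the six orders of Theorem~\ref{thm:upper}.
\end{proof}

\section{Notation and Background Material}\label{sec:prelim}

In an acyclic digraph, $x\le y$ means that there is a directed path, possibly trivial, from $x$ to $y$. An \emph{upset} is a set of vertices that no arc leaves. A linear order \emph{reverses} the pair $(x,y)$ if it puts $y$ before $x$.

A \emph{representation} of a set $S$ of vertices is a sequence of six linear orders on $S$ such that, for distinct $x,y\in S$, we have $x<y$ if and only if at most one of the orders reverses $(x,y)$.

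An \emph{$st$-graph} is an acyclic digraph drawn in the plane without crossings that has exactly one source and exactly one sink, both on the exterior face. Parallel arcs are allowed. We need the following classical properties; see Kameda~\cite{Kam75} and Tamassia and Preparata~\cite{TP90}.

\begin{proposition}\label{pro:st}
The following statements hold in every $st$-graph.
\begin{enumerate}
\item Each bounded face is bounded by a cycle formed by two directed paths with the same ends.
\item The reachability order is the intersection of two linear orders $<_1$ and $<_2$ with the following property. If several vertices have the same vertex $t$ as their only out-neighbor, then $<_2$ lists them in the left-to-right order of their arcs into $t$, and $<_1$ lists them in the opposite order.
\end{enumerate}
\end{proposition}

For the lower bounds we use the product Ramsey theorem~\cite{GRS90} in this form.

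\begin{proposition}\label{pro:ramsey}
For all $m$ and $c$ there is an $N$ with the following property. Let $X_1,\dots,X_m$ be sets of size at least $N$, and color $\binom{X_1}{2}\times\dots\times\binom{X_m}{2}$ with $c$ colors. Then there are $4$-element sets $X_i'\subseteq X_i$ for which $\binom{X'_1}{2}\times\dots\times\binom{X'_m}{2}$ is monochromatic.
\end{proposition}

\section{Decomposing the Cover Graph}\label{sec:lenses}

A \emph{rooted drawing} is an acyclic digraph $D$ with a unique source $s$, drawn in the plane without crossings, together with a corner of the exterior face at $s$. For the induction, $D$ also comes with a finite set $Z$ of \emph{entries}. These are short, internally disjoint curves in the exterior face, and each entry $z$ ends at a vertex $h(z)\ne s$, called its \emph{head}. We order $Z$ by walking around the exterior face from the chosen corner, in either direction. Fix $D$ and $Z$ for this section.

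We will peel $D$ into $st$-graphs. This is in the spirit of Trotter and Moore~\cite{TM77} and of Holm, Rotenberg and Thorup~\cite{HRT15}. The sets $C(\Lambda)$ that are put aside correspond to the parts beyond the reversing elements of~\cite{BMT}.

\subsection{Lenses}

Add a vertex $t_0$ and two arcs from $s$ to $t_0$ that leave through the chosen corner and enclose the rest of the drawing. A \emph{lens} is a cycle $\Lambda$ formed by two directed paths with the same ends, such that no arc drawn inside $\Lambda$ has its head on $\Lambda$. The last vertex of the two paths is the \emph{top} $t(\Lambda)$. The two new arcs form a lens $\Lambda_0$.

For a lens $\Lambda$ we define:
\begin{itemize}[noitemsep]
\item $K(\Lambda)$, the set of vertices strictly inside $\Lambda$;
\item $C(\Lambda)=\{y\in K(\Lambda):t(\Lambda)<y\}$;
\item $F(\Lambda)$, the unique face inside $\Lambda$ that is incident with $t(\Lambda)$ once $C(\Lambda)$ is deleted;
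\item $A(\Lambda)$, the set of all $a\in K(\Lambda)\setminus C(\Lambda)$ such that $a\le v$ for some vertex $v$ on the boundary of $F(\Lambda)$.
\end{itemize}
Both $K(\Lambda)$ and $C(\Lambda)$ are upsets, and $C(\Lambda)$ lies in $F(\Lambda)$. Consider the graph formed by $\Lambda$ and all arcs with head in $A(\Lambda)$. The tails of these arcs lie in $A(\Lambda)$ or on $\Lambda-t(\Lambda)$, and $F(\Lambda)$ is a face of this graph. The boundaries of its other bounded faces are the \emph{children} of $\Lambda$.

\begin{proposition}\label{pro:children}
The children $\Lambda_1,\dots,\Lambda_k$ of $\Lambda$ are lenses with tops in $A(\Lambda)$. The sets $A(\Lambda)$, $C(\Lambda)$, $K(\Lambda_1),\dots,K(\Lambda_k)$ partition $K(\Lambda)$.
\end{proposition}

\begin{proof}
In the graph just described, draw an arc through $F(\Lambda)$ to $t(\Lambda)$ from each vertex of $A(\Lambda)$ on the boundary of $F(\Lambda)$. This gives an $st$-graph, so each child is a cycle formed by two directed paths. An arc drawn inside a child has its head neither on $\Lambda$ nor in $A(\Lambda)$, so the child is a lens. If its top were on $\Lambda$, then both of its last arcs would belong to $\Lambda$, and the face would be $F(\Lambda)$. Finally, the only vertices inside $F(\Lambda)$ are those of $C(\Lambda)$.
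\end{proof}

From now on, we consider only $\Lambda_0$ and its descendants. Let $U$ consist of $s$ and the vertices of all the sets $A(\Lambda)$. Every other vertex of $D$ lies in exactly one set $C(\Lambda)$, and $C(\Lambda_0)$ is empty. Define $\pi\colon V(D)\to U$ by
\[
\pi(y)=y\quad\text{for }y\in U,\qquad \pi(y)=t(\Lambda)\quad\text{for }y\in C(\Lambda).
\]

For $\Lambda\ne\Lambda_0$, the set $C(\Lambda)\cup\{t(\Lambda)\}$ induces a rooted drawing $D(\Lambda)$ with fewer vertices than $D$. Its chosen corner is the one containing the last arcs of $\Lambda$. We take as its entries the set $Z_\Lambda$ of arcs from $A(\Lambda)$ to $C(\Lambda)$. These arcs do not cross, so their order around $D(\Lambda)$ is also their order along the boundary of $F(\Lambda)$, starting at $t(\Lambda)$.

\subsection{An Auxiliary $st$-Graph}

Take the subgraph induced by $U\cup\{t_0\}$. Inside each face $F(\Lambda)$, add non-crossing directed paths of length two ending at $t(\Lambda)$, as follows.
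\begin{itemize}[noitemsep]
\item Add one path from each vertex of $A(\Lambda)$ on the boundary of $F(\Lambda)$.
\item If $\Lambda\ne\Lambda_0$, add one path for each $z\in Z_\Lambda$, leaving the tail of $z$ along $z$.
\item If $\Lambda=\Lambda_0$, add one path for each $z\in Z$, leaving $h(z)$ along $z$.
\end{itemize}
The middle vertex of the path for an entry $z$ is denoted by $z'$. Call the resulting digraph $H$.

The digraph $H$ is acyclic. To see this, build it one lens at a time, parents first. When the part belonging to $\Lambda$ is added, a directed path can leave the old graph only at a vertex of $\Lambda-t(\Lambda)$ and can return only at $t(\Lambda)$. That vertex already reached $t(\Lambda)$, so no cycle appears.

Thus $H$ is an $st$-graph with source $s$ and sink $t_0$. We write $\preceq$ for reachability in $H$, keep $\le$ for reachability in $D$, and take $<_1$ and $<_2$ from Proposition~\ref{pro:st} for $H$.

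\begin{proposition}\label{pro:H}
The following statements hold for every lens $\Lambda$.
\begin{enumerate}
\item If $y\in K(\Lambda)$, then $\pi(y)\preceq t(\Lambda)$, with equality exactly when $y\in C(\Lambda)$. A directed path of $H$ can leave the interior of $\Lambda$ only through $t(\Lambda)$.
\item If $a\in A(\Lambda)$ and $y\in K(\Lambda)\setminus C(\Lambda)$, then $a\le y$ if and only if $a\preceq\pi(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from the construction and Proposition~\ref{pro:children}.

For (ii), suppose first that $y\in C(\Lambda')$ for a proper descendant $\Lambda'$ of $\Lambda$. Every path from $a$ to $y$ meets $\Lambda'$, and all vertices of $\Lambda'$ are at most $t(\Lambda')$. So in all cases $a\le y$ if and only if $a\le\pi(y)$. No arc of $D$ enters $U$ from outside, so $a\le\pi(y)$ implies $a\preceq\pi(y)$.

Conversely, a directed path in $H$ from $a$ to $\pi(y)$ avoids $t(\Lambda)$ and so stays inside $\Lambda$. If it uses a path added in $F(\Lambda')$, then it enters the interior of $\Lambda'$ from a vertex of $\Lambda'$ and leaves at $t(\Lambda')$. We can replace that part by a path along $\Lambda'$. Repeating this gives $a\le\pi(y)$.
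\end{proof}

\section{Six Orders Suffice}\label{sec:upper}

For a vertex $y$ of a rooted drawing with entries $Z$, put $Z(y)=\{z\in Z:h(z)\le y\}$. A representation $(L_1,\dots,L_6)$ of $V(D)\setminus\{s\}$ is \emph{adapted to $Z$} if, for each $y$, we can choose two consecutive elements $\lambda(y)<\rho(y)$ of $Z(y)\cup\{-\infty,+\infty\}$ so that:
\begin{enumerate}[label=(A\arabic*)]
\item $\lambda$ is non-decreasing along $L_1$, and $\rho$ is non-increasing along $L_2$;
\item if $z\in Z(y)$, then $h(z)\le y$ in $L_3$ and in $L_4$;
\item if $z\notin Z(y)$, then $y<h(z)$ in $L_3$ when $z<\lambda(y)$, and $y<h(z)$ in $L_4$ when $z>\rho(y)$.
\end{enumerate}
Reversing the order of $Z$ merely exchanges $\lambda$ with $\rho$, $L_1$ with $L_2$, and $L_3$ with $L_4$. So we are free to choose its direction.

\begin{lemma}\label{lem:main}
For every rooted drawing $D$ with entries $Z$, the set $V(D)\setminus\{s\}$ has a representation adapted to $Z$.
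\end{lemma}

Theorem~\ref{thm:upper} follows. Orient the cover graph upwards, draw it with the zero on the exterior face, apply the lemma with no entries, and put the zero first in all six orders.

We prove Lemma~\ref{lem:main} by induction on the number of vertices. Fix $D$ and $Z$, use the notation of Section~\ref{sec:lenses}, and assume the lemma for every $D(\Lambda)$.

\subsection{The Inside of a Lens}

\begin{proposition}\label{pro:lens}
For each $\Lambda\ne\Lambda_0$, the set $K(\Lambda)$ has a representation in which $\pi$ is non-decreasing along $L_1$ with respect to $<_1$, and along $L_2$ with respect to $<_2$.
\end{proposition}

\begin{proof}
We treat children before their parents. Write $A=A(\Lambda)$ and $C=C(\Lambda)$. Let $K_1,\dots,K_k$ be the vertex sets inside the children, each with a representation of the required kind. Order $Z_\Lambda$ as $<_2$ orders the vertices $z'$, and let $(M_1,\dots,M_6)$ be a representation of $C$ adapted to $Z_\Lambda$.

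For $a\in A$, let
\[
Z^+(a)=\{z\in Z_\Lambda:a<_2z'\},\qquad Z^-(a)=\{z\in Z_\Lambda:a<_1z'\}.
\]
These are a final and an initial segment of $Z_\Lambda$, respectively. By Proposition~\ref{pro:H}, their intersection $I(a)$ is the set of entries whose tails are reachable from $a$. A path from $a$ to $y\in C$ stays in $A$ until it enters $C$. Hence $a<y$ if and only if $I(a)$ meets $Z_\Lambda(y)$.

We extend $M_1,\dots,M_4$ to orders $N_1,\dots,N_4$ on $A\cup C$.
\begin{itemize}[noitemsep]
\item $N_1$ merges $M_1$ with $(A,<_2)$, putting $a$ before $y$ exactly when $\lambda(y)\in Z^+(a)$.
\item $N_2$ merges $M_2$ with $(A,<_1)$, putting $a$ before $y$ exactly when $\rho(y)\in Z^-(a)$.
\item For $r\in\{3,4\}$, the order $N_r$ inserts $a$ just before the first head, in $M_r$, of an entry in $I(a)$. If $I(a)$ is empty, then $a$ goes to the end. Ties are broken by $<_1$.
\end{itemize}
The two merges exist by (A1). All four orders extend the order of $D$ on $A$, since $a\le b$ implies $I(a)\supseteq I(b)$. The orders $N_3$ and $N_4$ play the role of the left-safe and right-safe extensions in~\cite{BMT}.

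We claim that, for $a\in A$ and $y\in C$,
\begin{equation}\label{eq:four}
a<y\iff\text{at most one of $N_1,\dots,N_4$ reverses $(a,y)$.}
\end{equation}
Suppose that $z\in I(a)\cap Z_\Lambda(y)$. By (A2), neither $N_3$ nor $N_4$ reverses $(a,y)$. Also $z\le\lambda(y)$ or $z\ge\rho(y)$, so $N_1$ and $N_2$ do not both reverse it.

Now suppose that $I(a)\cap Z_\Lambda(y)$ is empty. We are done if $N_1$ and $N_2$ both reverse $(a,y)$, so by symmetry assume that $\lambda(y)\in Z^+(a)$. Then $\lambda(y)\notin Z^-(a)$. Hence $\rho(y)\notin Z^-(a)$, and all entries in $I(a)$ are less than $\lambda(y)$. Thus $N_2$ reverses $(a,y)$, and so does $N_3$ by (A3). This proves~\eqref{eq:four}.

For $r\in\{1,2\}$, let $L_r$ sort $K(\Lambda)$ by the position of $\pi(y)$ in $<_r$. Break ties so that $L_r$ restricts to the given $r$th order on each $K_i$ and to $M_{r+4}$ on $C$, and so that each $a\in A$ is first in $\pi^{-1}(a)$. The other orders are concatenations:
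\begin{align*}
L_3&=K_1\cdots K_k\,N_1, & L_4&=N_2\,K_1\cdots K_k,\\
L_5&=N_3\,K_k\cdots K_1, & L_6&=N_4\,K_k\cdots K_1.
\end{align*}
In $L_r$, each $K_i$ carries its own $r$th order.

Pairs within $C$ or within one $K_i$ are represented correctly. We check the others.
\begin{itemize}[noitemsep]
\item Let $a,b\in A$ be distinct. If $a<b$, then no order reverses $(a,b)$. Otherwise $b<_1a$ or $b<_2a$, so the pair is reversed by $L_1$ and $L_4$, or by $L_2$ and $L_3$.
\item A pair in $A\times C$ is reversed by neither $L_1$ nor $L_2$, so~\eqref{eq:four} applies.
\item A pair $(a,y)\in A\times K_i$ is reversed by exactly one of $L_3,\dots,L_6$. It is reversed by neither $L_1$ nor $L_2$ exactly when $a\preceq\pi(y)$, that is, when $a<y$.
\item In every remaining pair $(x,y)$ we have $x\not<y$, because $C$ and the $K_i$ are upsets. If $x\in C$, then $L_1$ and $L_2$ reverse the pair. If $x\in K_i$, then at least two of $L_3,\dots,L_6$ do.\qedhere
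\end{itemize}
\end{proof}

\subsection{Left and Right Entries}

It remains to treat $\Lambda_0$, where we must arrange (A1)--(A3). Put $B=A(\Lambda_0)$, and note that all heads of entries in $Z$ lie in $B$. Order $Z$ so that
\[
z<w\iff z'<_2w'\iff w'<_1z'.
\]
By Proposition~\ref{pro:H}, for $y\ne s$ we have $Z(y)=Z(\pi(y))=\{z:h(z)\preceq\pi(y)\}$.

For every vertex $u$ of $H$ and each $r\in\{1,2\}$,
\begin{equation}\label{eq:between}
h(z)\le_r u<_r z'\quad\Longrightarrow\quad h(z)\preceq u.
\end{equation}
Indeed, otherwise $u$ precedes $h(z)$ in the other order, so $u\prec z'$. The only in-neighbor of $z'$ is $h(z)$, so $u\prec h(z)$, contrary to $h(z)\le_ru$.

For $u\in U\setminus\{s\}$, define the sets of \emph{left} and \emph{right} entries by
\[
Z_L(u)=\{z:h(z)\le_1u<_1z'\},\qquad Z_R(u)=\{z:h(z)<_2u<_2z'\}.
\]
Both are subsets of $Z(u)$ by~\eqref{eq:between}. An entry with head $u$ is left and not right. If $h(z)\prec u$, then $u$ and $z'$ are incomparable in $H$, so $z$ is left if $z'<_2u$ and right if $z'<_1u$, and never both. Hence the two sets partition $Z(u)$. If $z$ is left and $w$ is right, then $w'<_1u<_1z'$, so $z<w$. We may therefore take
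\[
\lambda(u)=\max\bigl(Z_L(u)\cup\{-\infty\}\bigr),\qquad \rho(u)=\min\bigl(Z_R(u)\cup\{+\infty\}\bigr),
\]
and in general $\lambda(y)=\lambda(\pi(y))$ and $\rho(y)=\rho(\pi(y))$.

Define two more linear orders on $U\setminus\{s\}$. The order $<_\lambda$ sorts by increasing $\lambda$, with ties broken by $<_1$. The order $<_\rho$ sorts by decreasing $\rho$, with ties broken by $<_2$.

\begin{proposition}\label{pro:LR}
The following statements hold for $u,v,t\in U\setminus\{s\}$.
\begin{enumerate}
\item If $u\preceq v$, then $Z_R(u)\subseteq Z_R(v)$, and every entry of $Z_L(u)\setminus Z_L(v)$ has head $u$ and lies in $Z_R(v)$.
\item If $u\preceq v$ and $v<_\lambda u$, then $\lambda(u)$ is an entry with head $u$, and $\lambda(u)\in Z_R(v)$.
\item If $u\preceq t$ and $u<_2v\le_2t$, then $u<_\rho v$. In particular, $<_\rho$ extends $\prec$.
\item If $\lambda(u)\le\lambda(t)$ and $u<_1v\le_1t$, then $u<_\lambda v$.
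\end{enumerate}
\end{proposition}

\begin{proof}
For (i), note that $Z(u)\subseteq Z(v)$. If $z\in Z_R(u)$, then $z'<_1u\le_1v$, so $z\notin Z_L(v)$. If $z\in Z_L(u)$ and $h(z)\ne u$, then $z'<_2u\le_2v$, so $z\notin Z_R(v)$.

In (ii) we have $\lambda(v)<\lambda(u)$, so (i) applies to the entry $\lambda(u)$.

For (iii), each $z\in Z_R(u)$ lies in $Z_R(t)$. Thus $h(z)<_2v\le_2t<_2z'$, and $z\in Z_R(v)$. Hence $\rho(v)\le\rho(u)$.

For (iv), we may assume that $z=\lambda(u)$ is finite. Then $h(z)\le_1v\le_1t<_1\lambda(t)'\le_1z'$. So $z\in Z_L(v)$, and $\lambda(u)\le\lambda(v)$.
\end{proof}

\subsection{The Adapted Representation}

Let $K_1,\dots,K_k$ be the vertex sets inside the children of $\Lambda_0$, with the representations given by Proposition~\ref{pro:lens}. Let $t_1,\dots,t_k\in B$ be the corresponding tops. Put $t_i^*=\lambda(t_i)'$ if $\lambda(t_i)$ is an entry with head $t_i$, and put $t_i^*=t_i$ otherwise. In both cases $t_i\le_2t_i^*$.

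For $y\in K_i$, the vertex $\pi(y)$ either equals $t_i$ or lies outside $B$, in which case it is not a head. So Proposition~\ref{pro:LR}(i) gives
\begin{equation}\label{eq:top}
Z_L(\pi(y))\subseteq Z_L(t_i)\qquad\text{and}\qquad\pi(y)\le_\lambda t_i.
\end{equation}
By parts (iv) and (iii) of that proposition, $<_\lambda$ agrees with $<_1$ on $\pi(K_i)$, and $<_\rho$ agrees with $<_2$ there. We can therefore define the following orders on $B\cup K_1\cup\dots\cup K_k$ so that each $L_r$ restricts to the given $r$th order on every $K_i$.
\begin{itemize}[noitemsep]
\item $L_1$ and $L_2$ sort by the position of $\pi(y)$ in $<_\lambda$ and in $<_\rho$, respectively. Each $b\in B$ is first in $\pi^{-1}(b)$.
\item $L_3$ lists $B$ by $<_1$, with $K_i$ inserted just after $t_i$.
\item $L_4$ lists $B$ by $<_2$, with $K_i$ inserted just after the position of $t_i^*$ in $<_2$.
\item $L_5$ lists $B$ by the reverse of $<_\lambda$, with $K_i$ inserted just before $t_i$.
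\item $L_6$ lists $B$ by $<_1$, followed by the sets $K_i$ in the reverse of their order in $L_3$.
\end{itemize}
Sets $K_i$ with the same top are placed by increasing index in $L_3$ and $L_4$, and by decreasing index in $L_5$.

\begin{proposition}\label{pro:root}
The sequence $(L_1,\dots,L_6)$ is a representation.
\end{proposition}

\begin{proof}
Pairs within one $K_i$ need no argument. Let $(x,y)$ be any other pair of distinct vertices.

\case{1} $x,y\in B$.

Exactly one of $L_1$ and $L_5$ reverses the pair. If $x<y$, then no other order does. If $x\not<y$, then $L_3$ or $L_4$ does.

\case{2} $x\in B$ and $y\in K_i$.

Put $u=\pi(y)$ and $t=t_i$. The pair is reversed by $L_1$ exactly when $u<_\lambda x$, and by $L_5$ exactly when $x\le_\lambda t$. By~\eqref{eq:top}, at least one of these holds.

Suppose that $x<y$, so that $x\preceq u\preceq t$. None of $L_2,L_3,L_4,L_6$ reverses the pair. If $L_1$ does, then Proposition~\ref{pro:LR} gives $\lambda(x)\in Z_R(u)\subseteq Z_R(t)$. Hence $\lambda(t)<\lambda(x)$, and $L_5$ does not.

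Suppose that $x\not<y$, so that $x\not\preceq u$. We need a second reversal, so assume that neither $L_3$ nor $L_4$ provides one. Then $x\le_1t$ and $x\le_2t_i^*$. If $t<_2x$, then~\eqref{eq:between} gives $t\prec x$, which is false. Thus $x\preceq t$.

If $u<_2x$, then $L_2$ reverses the pair by Proposition~\ref{pro:LR}(iii). Otherwise $x<_2u$ and $u<_1x$, and $L_1$ reverses the pair by Proposition~\ref{pro:LR}(iv). We claim that $L_5$ then reverses it too. If not, then $t<_\lambda x$, so $z=\lambda(x)$ has head $x$ and lies in $Z_R(t)$. Now $h(z)<_2u\le_2t<_2z'$, and~\eqref{eq:between} gives the contradiction $x\preceq u$.

\case{3} $x\in K_i$ and $y\in B$.

Here $x\not<y$, and $L_6$ reverses the pair. Suppose that none of $L_3,L_4,L_5$ does. Then $t_i<_1y$, $t_i^*<_2y$ and $y<_\lambda t_i$. In particular $t_i\prec y$. By Proposition~\ref{pro:LR}(ii), the entry $\lambda(t_i)$ has head $t_i$ and lies in $Z_R(y)$. This gives $y<_2t_i^*$, a contradiction.

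\case{4} $x\in K_i$ and $y\in K_j$ with $i\ne j$.

Here $x\not<y$, and one of $L_3$ and $L_6$ reverses the pair. Suppose that none of $L_1,L_4,L_5$ does. The rule for equal tops gives $t_i\ne t_j$, and we have
\[
t_i^*<_2t_j^*\qquad\text{and}\qquad\pi(x)\le_\lambda\pi(y)\le_\lambda t_j<_\lambda t_i.
\]
We exclude each possible position of the two tops.

If $t_j<_2t_i$, then $t_j<_2t_i<_2t_j^*$. Hence $\lambda(t_j)\in Z_R(t_i)$ and $\lambda(t_i)<\lambda(t_j)$, which is false.

If $t_i\prec t_j$, then $z=\lambda(t_i)$ has head $t_i$ and lies in $Z_R(t_j)$. Hence $t_j<_2z'$ and $\lambda(t_j)<z$. It follows that $t_j^*<_2z'=t_i^*$, which is false.

The last possibility is that $t_i<_2t_j$ and $t_j<_1t_i$. Put $u=\pi(x)$. Since $t_i\not\preceq t_j$, Proposition~\ref{pro:H}(i) gives $u\not\preceq t_j$. As $u\le_2t_i<_2t_j$, we get $t_j<_1u\le_1t_i$. Now Proposition~\ref{pro:LR}(iv) gives $t_j<_\lambda u$, which is false.
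\end{proof}

\begin{proposition}\label{pro:adapted}
This representation is adapted to $Z$.
\end{proposition}

\begin{proof}
Property (A1) holds by construction. Fix $y$ and put $u=\pi(y)$. If $z\in Z(y)$, then $h(z)\preceq u$, and also $h(z)\preceq t_i$ when $y\in K_i$. This gives (A2).

For (A3), let $z\notin Z(y)$. Put $w=\lambda(y)$ and $r=1$ if $z<\lambda(y)$, and put $w=\rho(y)$ and $r=2$ if $z>\rho(y)$. In either case $u<_rw'<_rz'$. If $h(z)<_rw'$, then~\eqref{eq:between} gives $h(z)\prec w'$. Then $h(z)\preceq h(w)\preceq u$, contrary to $z\notin Z(y)$. Hence $u<_rw'<_rh(z)$, which settles the case $y\in B$.

Let $y\in K_i$. If $r=1$, then $w\in Z_L(t_i)$ by~\eqref{eq:top}, so $t_i<_1w'<_1h(z)$. If $r=2$, then $w\in Z_R(t_i)$ and $\lambda(t_i)<w$, so $t_i^*<_2w'<_2h(z)$. In both cases $K_i$ precedes $h(z)$ in $L_{r+2}$.
\end{proof}

This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:upper}.

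\section{The Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The poset is built by nesting a gadget inside itself. The surroundings of a nested gadget will use up two of the orders, and the gadget is designed to be too complicated for those that remain.

\subsection{The Construction}

Let $I$ and $J$ be linearly ordered sets. The \emph{double grid} on $I\times J$ has vertices $x(i,j)$ and $y(i,j)$ for $(i,j)\in I\times J$. Within each of the two grids, arcs increase one coordinate by one step. There are also arcs
\[
x(i,\max J)\to y(i,\min J)\qquad\text{and}\qquad x(\max I,j)\to y(\min I,j).
\]
Thus
\begin{equation}\label{eq:or}
x(p,q)<y(i,j)\iff p\le i\ \text{ or }\ q\le j.
\end{equation}
The double grid is planar, being a subgraph of the cylindrical grid $\mathbb Z^2/\langle(|I|,-|J|)\rangle$. We take as its exterior face the lower end of the cylinder. This face is bounded by the two \emph{lower sides} $x(\min I,\cdot)$ and $x(\cdot,\min J)$, together with the least $y$-vertex.

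Fix a large $N$. Let $I$ consist of four consecutive \emph{ranges} $I_1<I_2<I_3<I_4$ of size $N$, and let $J$ consist of $J_1<J_2<J_3<J_4$ in the same way. From the double grid on $I\times J$, delete the $x$-vertices over $I_4\times(J_3\cup J_4)$ and over $(I_3\cup I_4)\times J_4$. Of the $y$-vertices, keep only
\[
Y_0=y(I_1\times J_1),\qquad Y_1=y(I_1\times J_2),\qquad Y_2=y(I_2\times J_1).
\]
The set $R_1=x(I_4\times J_2)\cup Y_1$ is now an upset. It induces a grid whose first coordinate runs through $I_4$ and then $I_1$, and arcs enter it only along its lower sides. We can therefore complete it, without crossings, to a double grid whose first grid is $R_1$. Call the new vertices $z_1(i,j)$. Do the same with $R_2=x(I_2\times J_4)\cup Y_2$, obtaining vertices $z_2(i,j)$. Put
\[
Z_1=z_1(I_4\times J_2),\qquad Z_2=z_2(I_2\times J_4).
\]

The resulting digraph is a \emph{block}, and $Y_0,Y_1,Y_2,Z_1,Z_2$ are its \emph{regions}. The \emph{base} of a region over $I_a\times J_b$ is the grid $x(I_a\times J_b)$. Following grid lines gives these facts.
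\begin{enumerate}[label=(B\arabic*)]
\item The rule~\eqref{eq:or} holds between each region and its base.
\item It also holds between $x(I_4\times J_2)$ and $Y_1$, between $x(I_2\times J_4)$ and $Y_2$, and between $Y_0\cup Y_1\cup Y_2$ and every $x(p,q)$ with $p\notin I_4$ and $q\notin J_4$.
\item A vertex of $x(I_2\times J_2)$ is below all of $Z_1\cup Z_2$. A vertex of $x(I_2\times J_3)$ is below all of $Z_2$ and none of $Z_1$. A vertex of $x(I_3\times J_2)$ is below all of $Z_1$ and none of $Z_2$.
\end{enumerate}

A \emph{gadget} between two vertices $s<t$ consists of $N$ numbered blocks drawn side by side. It has arcs from $s$ to the least $x$-vertex of each block, and from $t$ to the least $y$-vertex of each block. A \emph{cell} of a region is one of its unit squares, named by the coordinates of its greatest corner.

Start with one arc and draw a gadget of \emph{depth} $1$ between its ends. For $d=1,\dots,5$, take every cell of every region of every gadget of depth $d$, and draw in it a gadget of depth $d+1$ between its least and greatest corners. The resulting digraph is planar and acyclic, with a unique source. Its reachability order $P$ has a planar cover graph and a zero.

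The $x$-vertices of the blocks of a gadget are its \emph{low} vertices. Its other vertices, including those of all gadgets nested in it, are \emph{high}. No arc leaves a gadget. An outside vertex is below a given low vertex exactly when it is at most $s$, and below a given high vertex exactly when it is at most $t$.

\subsection{Links}

Suppose that $P$ has a Boolean realizer of size at most $5$ with formula $\phi$. For distinct $a$ and $b$, the \emph{bit} of $(a,b)$ in an order is $1$ if $a$ comes first and $0$ otherwise. The vector of bits is the \emph{pattern} of $(a,b)$. It is \emph{accepted} if $\phi$ has value $1$ on it, and \emph{rejected} otherwise.

A vertex in a block of depth $d$ is specified by a block number, a region and a cell at each smaller depth, followed by its own block number, letter and coordinates. Its \emph{type} records the sequence of regions, its letter, and the ranges of its coordinates. Its \emph{indices} are all the block numbers and coordinates in this description. We regard the set of block numbers and the eight ranges at each depth as separate \emph{index sets}, so a vertex has at most one index in each.

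Discard the first element of each range. Color each choice of two elements from every index set by the patterns of all pairs of vertices with these indices. By Proposition~\ref{pro:ramsey}, for large $N$ we can keep four elements of each index set so that the following holds.

\smallskip
\noindent\emph{Homogeneity.} The pattern of a pair depends only on the two types and on the outcome ($<$, $=$ or $>$) of comparing their indices in each index set where both have one.
\smallskip

From now on, all vertices considered have only retained indices.

Fix a gadget of depth $d\le5$ and one of the five regions. Let $w_k(p,q)$ be the vertices of its base in block $k$. Choose a vertex of the gadget in one of its cells, and let $v_k(i,j)$ be the copy of this vertex in cell $(i,j)$ of block $k$. We call the pair of families $(w,v)$ a \emph{link} of depth $d$. The link is \emph{low} or \emph{high} according to whether the chosen vertex is low or high in the gadget of its cell. By (B1), we have $w_k(p,q)<v_l(i,j)$ exactly when $k=l$ and
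\[
\begin{cases}
p<i\text{ or }q<j&\text{for a low link,}\\
p\le i\text{ or }q\le j&\text{for a high link.}
\end{cases}
\]
We omit block numbers when they are all equal.

In one of the orders, consider the bit of $(w(p,q),w(p',q'))$ for $p<p'$. If it is the same for $q<q'$ as for $q>q'$, then by transitivity and homogeneity it is also the same for $q=q'$. The order then lists the rows $w(p,\cdot)$ one after another, by increasing or by decreasing $p$, and we call it a \emph{row order} for $w$. Otherwise it lists the columns in this way, and we call it a \emph{column order}.

In a row order, the bit of $(w(p,q),v(i,j))$ has a single value for all $p<i$. Otherwise, by homogeneity, $v(i,j)$ would lie strictly within two different rows. Likewise the bit has a single value for all $p>i$. If the two values agree, then this is also the value for $p=i$, and we call the order \emph{idle} for the link. If they differ, the order is \emph{active}, and for $p\ne i$ the bit equals that of $(w(p,q),w(i,j))$.

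An active row order is \emph{early} if the vertices $w(i,q)$ with $q>j$ lie on the same side of $v(i,j)$ as the rows $p>i$. It is \emph{late} otherwise. We use the same terms for column orders, with the coordinates exchanged.

Finally, an order \emph{separates} the link if all pairs $(w_k(p,q),v_l(i,j))$ have the same bit in it.

\begin{proposition}\label{pro:link}
The following statements hold for every link.
\begin{enumerate}
\item A low link has an early row order and an early column order. A high link has a late row order and a late column order.
\item At least two orders are idle. In particular, at most three are active.
\item Two of the pairs $(w_k(p,q),v_l(i,j))$ have rejected patterns that differ in every non-separating order.
\item At least three orders are non-separating.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), fix $q>j$. As $p$ varies, the pattern of $(w(p,q),v(i,j))$ changes only in active row orders. For a low link it must change between $p<i$ and $p=i$. For a high link it must change between $p=i$ and $p>i$. Columns are symmetric.

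For (ii), let $p<i$ and $q>j$. The pairs $(w(p,q),w(i,j))$ and $(w(i,j),w(p,q))$ have opposite patterns, both rejected. In the active orders, they agree with the accepted patterns of $(w(p,q),v(i,j))$ and $(w(i,j),v(p,q))$, respectively. These two accepted patterns agree in the idle orders. If at most one order were idle, an accepted pattern would equal a rejected one.

For (iii), let $k<l$, $p<i$ and $q<j$. The pairs $(w_k(p,q),v_l(i,j))$ and $(w_l(i,j),v_k(p,q))$ have rejected patterns. Suppose that both have bit $1$ in a non-separating order; the case of bit $0$ is symmetric. Some pair of the link has bit $0$ in this order. By homogeneity, there is such a pair $(w',v')$ using only the two smallest values of each of the three indices, and another, $(w'',v'')$, using only the two largest. Then $v'<w'<v''<w''<v'$ in this order, which is impossible.

For (iv), suppose that at most two orders are non-separating. By (i), they are an active row order and an active column order. Then three of the four combinations of their bits are accepted, contrary to (iii).
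\end{proof}

\subsection{Four Orders Do Not Suffice}

Let $(u,v)$ be a link of depth $d\ge2$. Its gadget lies in a cell $(i,j)$ of a region with some base $w$. Choosing one vertex from each of the families $u$ and $v$ gives a low link $(w,u)$ and a high link $(w,v)$ of depth $d-1$.

Homogeneity has the following consequence.
\begin{enumerate}[label=$(*)$]
\item If, in some order, an $x$-vertex of the surrounding block of depth $d-1$ lies between $u(i,j)$ and $v(i,j)$, then this order separates $(u,v)$.
\end{enumerate}
Indeed, the position of that vertex relative to $u(i,j)$ and $v(i,j)$ does not depend on their indices at depth $d$. In particular, an order separates $(u,v)$ whenever its \emph{status} (idle, early or late) for $(w,u)$ differs from its status for $(w,v)$.

\begin{proposition}\label{pro:two}
Every link of depth at least $2$ is separated by at least two orders.
\end{proposition}

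\begin{proof}
Suppose that at most one order separates $(u,v)$. By symmetry, assume that no column order for $w$ does. Then each column order has the same status for $(w,u)$ and $(w,v)$. By Proposition~\ref{pro:link}(i), one of them is early and another is late.

Each of the two links therefore has exactly one active row order, which is early for $(w,u)$ and late for $(w,v)$. Both of these orders separate $(u,v)$, so they are the same order.

Take $p>i$. The vertex $w(p,j)$ is not between $u(i,j)$ and $v(i,j)$ in this order. By $(*)$, it is not between them in any other order. Yet it is below $v(i,j)$ and not below $u(i,j)$ in $P$, a contradiction.
\end{proof}

A link of depth $2$ thus has at least two separating orders and at least three others. This proves Theorem~\ref{thm:lower}(i).

\subsection{Five Orders Do Not Suffice for a Monotone Formula}

Assume now that there are five orders $L_1,\dots,L_5$ and that $\phi$ is monotone. A link of depth at least $2$ has exactly two separating orders. Fixing their bits turns $\phi$ into a monotone function $\psi$ of the other three bits.

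\begin{proposition}\label{pro:monotone}
For a link of depth at least $2$, the three bits can be named so that $\psi=(b_1\vee b_2)\wedge b_3$. The active orders are exactly those of $b_1$ and $b_2$. One lists the rows and the other the columns, both in increasing order.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:link}(iii), the function $\psi$ rejects two opposite vectors. It is monotone and not identically zero, so we may name them $110$ and $001$. Then only $111$, $101$ and $011$ can be accepted.

Consider the pairs $(w(p,q),v(i,j))$ with $p\ne i$ and $q\ne j$. The three cases with $p<i$ or $q<j$ give three distinct accepted vectors, so all three vectors occur. An active order is not constant on these cases, so the order of $b_3$ is idle. Each of $b_1$ and $b_2$ equals $1$ in two of the three cases, so the two active orders are increasing.
\end{proof}

\begin{proposition}\label{pro:uniform}
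Let $(u,v)$ be a link of depth at least $3$, and let $w$ be as above. Then $(w,u)$ and $(w,v)$ have the same two active orders. These are the separating orders of $(u,v)$, and they put $u$ before $v$. Moreover, all links with base $u$ have the same two active orders.
\end{proposition}

\begin{proof}
By Propositions~\ref{pro:link}(i) and~\ref{pro:monotone}, the link $(w,u)$ has two active orders, both early, and $(w,v)$ has two, both late. All of them separate $(u,v)$, so the two pairs of orders coincide. Since these orders are increasing, they put $u$ before $v$.

The separating orders of $(u,v)$ and their bits therefore do not depend on $v$. Neither does $\psi$, and $\psi$ determines the active orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Fix a gadget $\Gamma$ of depth $4$, lying in a region with base $w$. By Proposition~\ref{pro:uniform}, all links with base $w$ have the same two active orders, say $L_4$ and $L_5$. These are early for low links and late for high links, so they put every low vertex of $\Gamma$ before every high vertex of $\Gamma$. By Proposition~\ref{pro:monotone}, we can name the other orders so that, for $a$ low and $c$ high in $\Gamma$,
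\begin{equation}\label{eq:psi}
a<c\text{ in }P\iff a<c\text{ in }L_3\text{ and in at least one of }L_1,L_2.
\end{equation}
For each region of $\Gamma$, one of $L_1,L_2$ is the active row order of its links and the other is the active column order. We call these the row order and the column order of the region. We now work in one block of $\Gamma$.

Take a region and a link $(u,v)$ of the gadgets in its cells. By Proposition~\ref{pro:uniform}, the separating orders of $(u,v)$ are $L_1$ and $L_2$. Consider the interval from $u(i,j)$ to $v(i,j)$ in each of these orders. In the row order, the intervals with smaller $i$ entirely precede those with larger $i$. This is clear when a row of the base lies between the two values of $i$, and follows in general by homogeneity. In the column order the same holds for $j$.

Suppose that $p$ lies in the first range of the region, $q$ lies in a range later than its second range, and the rule~\eqref{eq:or} holds between $x(p,q)$ and the region. Then, for every $j$, the vertex $x(p,q)$ is below $v(p,j)$ and not below $u(p,j)$. By $(*)$, it lies between them in $L_1$ or in $L_2$, and by homogeneity the same order works for all $j$. This cannot be the column order, where the intervals for different $j$ are disjoint. We conclude:
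\begin{enumerate}[label=$(**)$]
\item The row order of a region lists all such vertices $x(p,q)$ by increasing $p$. The symmetric statement holds for its column order.
\end{enumerate}

We may assume that $Y_0$ has row order $L_1$ and column order $L_2$. We now apply $(**)$, using (B2). Applied to $Y_0$, it shows that $L_1$ lists the base of $Y_1$ by rows and that $L_2$ lists the base of $Y_2$ by columns. So $Y_1$ and $Y_2$ also have row order $L_1$ and column order $L_2$. Applied to $Y_1$ and $Y_2$, it then shows that $L_2$ is the column order of $Z_1$ and that $L_1$ is the row order of $Z_2$.

Choose $p_1<p_2$ in $I_2$ and $q_1<q_2<q_3$ in $J_2$, as well as $p\in I_4$ and $q\in J_3$. Let $c_1$ be a vertex of a gadget in a cell of $Z_1$ with second coordinate $q_1$. Since $L_2$ is the column order of $Z_1$, and by $(**)$ for $Y_1$,
\[
c_1<x(p,q_2)<x(p_2,q_3)\quad\text{in }L_2.
\]
But $x(p_2,q_3)<c_1$ in $P$ by (B3), so~\eqref{eq:psi} gives $x(p_2,q_3)<c_1$ in $L_1$. Put $a_2=x(p_1,q)$. By $(**)$ for $Y_2$,
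\[
a_2<x(p_2,q_3)<c_1\quad\text{in }L_1.
\]
By (B3) we have $a_2\not<c_1$ in $P$, so~\eqref{eq:psi} forces $c_1<a_2$ in $L_3$.

Symmetrically, there are a vertex $c_2$ of a gadget in a cell of $Z_2$ and a vertex $a_1\in x(I_3\times J_2)$ with $c_2<a_1$ in $L_3$. Finally, (B3) gives $a_1<c_1$ and $a_2<c_2$ in $P$, and hence in $L_3$. Thus
\[
c_1<a_2<c_2<a_1<c_1\quad\text{in }L_3,
\]
a contradiction.
\end{proof}

\end{document}
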